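\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[reqno]{amsmath}
\usepackage{amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\Lop}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cM}{\mathcal M}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\eps}{\varepsilon}
\newcommand{\NA}{\mathrm{NA}}
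\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\dist}{\operatorname{dist}}

\title{Norm-attaining compact operators, renormings\\ and the Radon--Nikod\'ym property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By results of Bourgain and Huff, a Banach space has the Radon--Nikod\'ym property exactly when, for every equivalent norm, all operators defined on it are limits of norm-attaining operators. We prove that this characterization fails for compact operators. For every equivalent norm on the predual $JT_*$ of the real James tree space, every compact operator from $JT_*$ into any Banach space is a limit of norm-attaining operators of finite rank. The same holds for the space $B_\infty$ of Ghoussoub and Maurey, which even fails the point of continuity property. Both results follow from a variational principle with bi-affine perturbations, valid on all bounded closed convex subsets of these spaces, dentable or not.
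\end{abstract}

\section{Introduction}

A Banach space $X$ has Lindenstrauss's \emph{property A} \cite{Lin} if the norm-attaining operators are dense in $\Lop(X,Y)$ for every Banach space $Y$. It has \emph{property $A^k$} \cite{Mar2} if the norm-attaining compact operators are dense in $\K(X,Y)$ for every $Y$.

Norm attainment depends delicately on the norm, and compact operators need not react to a renorming as general operators do. A recent illustration is due to Garc\'ia, Maestre, Pinasco and Zalduendo \cite{GMPZ}. They found almost Euclidean norms on $\ell_2$ which lose the weak maximizing property of \cite{AGPT} and keep the compact perturbation property. Each of these two properties forces the domain to be reflexive. Here we compare compact and general operators on non-reflexive spaces, where the most one can ask for is density.

For general operators, the spaces in which density survives every renorming have long been known. Bourgain \cite{Bou}, with a refinement by Huff \cite{Huf}, proved that
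\[
 X\text{ has property A in every equivalent norm}
 \quad\Longleftrightarrow\quad X\text{ has the RNP},
\]
where RNP stands for the Radon--Nikod\'ym property. His argument, or Stegall's variational principle \cite{Ste}, also derives property $A^k$ from the RNP.

The compact case is much less understood. Diestel and Uhl \cite{DU} and Johnson and Wolfe \cite{JW} proved property $A^k$ for $L_1(\mu)$ and $C(K)$ with their usual norms. Mart\'in \cite{Mar1} found the first spaces without it, and asked in \cite{Mar2} whether it holds whenever $X^*$ has the approximation property. Kadets, L\'opez, Mart\'in and Werner \cite{KLMW} obtained density for operators of finite rank when the norm-attaining functionals contain a dense linear subspace. Apart from the RNP, the sufficient conditions on the domain in these papers all refer to a particular norm. It is therefore natural to ask whether property $A^k$ in every equivalent norm already forces the RNP.

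We show that it does not. Let $JT_*$ be the predual of the James tree space \cite{Jam,LS}. We prove that
\[
 JT_*\text{ has property }A^k\text{ in every equivalent norm},
\]
although $JT_*$ fails the RNP. More generally, we isolate an isomorphic condition on $X$, which we call having \emph{binary tails}. Under this condition the norm-attaining operators are dense in $\Lop(X,Y)$ for every finite-dimensional $Y$ (Theorem~\ref{thm:NA}). To our knowledge, it is the first isomorphic condition with this consequence which does not imply the RNP.

The usual variational principles produce strong maxima. That cannot be done here, since a bounded closed convex subset of $JT_*$ need not have small slices. We instead produce a large face of maximizers in the bidual, and force that face to meet $X$. The norm of $Tx$ is written as a supremum over a variable $u\in\R^k$, and the resulting function of $(u,x)$ is perturbed by functions which are affine in each variable. At each step we control one more functional on the face. The difficulty is that all points of the face must remain maximizers \emph{for the same $u$}, which is a condition of second order. We keep it by minimizing a potential on second-order jets, and by solving a small elliptic system at each step.

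Several classical ideas enter the proof. Quadratic penalties are accumulated as in the Borwein--Preiss principle \cite{BP}. Concave envelopes and determinants are used as in the Alexandrov--Bakelman--Pucci estimate \cite{GT} and in \cite{ALL}. We also use that minors are null Lagrangians \cite{Bal}.

Section~2 introduces binary tails and verifies them for the tree spaces. Section~3 sets up a language for second-order behaviour near a maximum. The main estimate is proved in Section~4, and Section~5 uses it to split a face. Section~6 contains the variational principle and its consequences for norm attainment.

\section{Preliminaries}

Scalars are real throughout. The norm-attaining operators from $X$ to $Y$ form the set $\NA(X,Y)$. Functionals and finite-rank operators on $X$ are extended to $X^{**}$ by weak$^*$ continuity, without change of notation.

\begin{definition}
A weak$^*$ null sequence $(f^j)$ in $X^*$ \emph{detects} $y\in X^{**}$ if every $f^j(y)$ is within $1/20$ of $0$ or of $1$, and the second alternative occurs infinitely often. The space $X$ has \emph{binary tails} if there is a countable family of weak$^*$ null sequences such that every $y\in X^{**}\setminus X$ is detected by one of them.
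\end{definition}

This property does not depend on the choice of an equivalent norm.

The space $JT$ is the completion of the finitely supported functions on the dyadic tree under the norm
\[
 \|x\|=\sup\Bigl(\sum_i\Bigl(\sum_{t\in\sigma_i}x(t)\Bigr)^2\Bigr)^{1/2},
\]
the supremum being taken over families of disjoint segments $\sigma_i$. The same formula on the countably branching tree defines $JT_\infty$. In both spaces the unit vectors $(e_t)$ form a boundedly complete basis. The coordinate functionals span preduals, denoted by $JT_*$ and $B_\infty$.

Lindenstrauss and Stegall \cite{LS} proved that $JT_*$ fails the RNP, and that $JT^*$ is the closed linear span of the coordinate functionals and the branch functionals $x\mapsto\sum_{t\in\gamma}x(t)$. Ghoussoub and Maurey \cite{GM} proved that $B_\infty$ fails the point of continuity property.

\begin{proposition}\label{prop:JT}
The spaces $JT_*$ and $B_\infty$ have binary tails.
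\end{proposition}

\begin{proof}
The root and the dyadic words ending in $1$ span an isometric copy of $JT_\infty$ in $JT$. By restriction, the coordinate and branch functionals also span a dense subspace of $JT_\infty^*$.

Let $X$ be either predual and let $y\in X^{**}\setminus X$. The limits of $y(e_t)$ along the branches exist, and they determine the class of $y$ in $X^{**}/X$ \cite{LS,GM}. So there is a branch $\gamma$ along which the limit $c$ is nonzero. Approximate $y$ within $|c|/100$ by a finite combination of coordinate and branch functionals. If $s\in\gamma$ is deep enough, this gives
\[
 |y(e_t)-c\,1_\gamma(t)|\le |c|/50\qquad(t\succeq s).
\]
Hence the weak$^*$ null sequence $(qe_t)_{t\succeq s}$ detects $y$ for any rational $q$ close enough to $1/c$. There are only countably many pairs $(s,q)$.
\end{proof}

We write $B_t$ for the open ball of radius $t$ about $0$ in $\R^k$. The space $\Sym$ of symmetric $k\times k$ matrices carries the inner product $M:S=\operatorname{tr}(MS)$, and $S[z]=Sz\cdot z$. Euclidean and Hilbert--Schmidt norms are denoted by $|\cdot|$. For a $C^1$ map $g$ into $\R^d$ put
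\[
 \cM g(z)=\sup_{z'\ne z}\frac{|g(z')-g(z)-\nabla g(z)(z'-z)|}{|z'-z|^2},
\]
where $z'$ runs over the domain of $g$. If $k<p<\infty$ and $g\in W^{2,p}(\R^k;\R^d)$ has compact support, then $g$ has a second-order Taylor expansion almost everywhere, and
\begin{equation}\label{eq:CZ}
 \|\cM g\|_p\le C(k,p)\|\Delta g\|_p .
\end{equation}
This combines Morrey's inequality, the maximal theorem and the Calder\'on--Zygmund inequality \cite{GT}. Since the range is Euclidean, the constant does not depend on $d$. We also use Alexandrov's theorem that convex functions on $\R^k$ have second-order expansions almost everywhere.

\section{Germs and their basic properties}

Fix a Banach space $X$ and a nonempty closed convex subset $K_0$ of its unit ball. Let $K$ be the weak$^*$ closure of $K_0$ in $X^{**}$, with the weak$^*$ topology. Fix also $T\in\Lop(X,\R^k)$ and a function $\phi:\R^k\to\R$ such that
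\begin{equation}\label{eq:phi}
 \nabla\phi\text{ is Lipschitz},\qquad \liminf_{|u|\to\infty}\phi(u)/|u|^2>0 .
\end{equation}
A \emph{perturbation} is a function
\[
 F(u,y)=c+f(y)+u\cdot(b+Uy),
\]
where $c\in\R$, $f\in X^*$, $b\in\R^k$ and $U\in\Lop(X,\R^k)$. Perturbations form a Banach space under the norm $\sup\{|F(u,y)|/(1+|u|):u\in\R^k,\ \|y\|\le1\}$. On $\R^k\times K$ put
\[
 W_F(u,y)=u\cdot Ty-\phi(u)+F(u,y).
\]
This function is affine in $y$, and $W_F+\frac\Lambda2|u|^2$ is convex in $u$ for a fixed $\Lambda\ge1$. Its set of maximizers is nonempty and compact, and depends upper semicontinuously on $F$. Our aim is a maximizer with $y\in K_0$.

\begin{definition}
Let $R\in\Lop(X,\R^d)$, where $d\ge0$, and let $H:\R^d\to\Sym$ be affine and positive definite on $R(K)$. A pair $(F,u)$ is a \emph{state with jet $H$} if $\max W_F=0$, every maximizer has first coordinate $u$, and
\[
 W_F(u+v,y)+\tfrac12H(Ry)[v]\le o(|v|^2)\qquad(v\to0)
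\]
uniformly in $y\in K$. Its \emph{shadow} is $R\{y\in K:W_F(u,y)=0\}$.
\end{definition}

We need a version of this notion which is closed under limits. An \emph{environment} is a sequence $(\cN_n,R_n)$, where the $\cN_n$ are open sets of perturbations and $(R_n)$ is bounded in $\Lop(X,\R^d)$. A \emph{chart} is a triple $(F_n,u_n,s_n)$ with $s_n>0$. To a chart we attach the function
\[
 w_n(z,y)=s_n^{-2}W_{F_n}(u_n+s_nz,y)
\]
and the open sets
\[
 \mathcal U_n(L)=\Bigl\{F:\ \sup_{z\in\R^k,\ \|y\|\le1}
 \frac{|(F-F_n)(u_n+s_nz,y)|}{s_n^2(1+|z|)}<L\Bigr\}.
\]
The index $n$ may always be restricted to an infinite set.

\begin{definition}
Let $H:\R^d\to\Sym$ be affine and uniformly positive definite on $\bigcup_nR_n(K)$, and let $\Sigma\subset\R^d$ be nonempty, compact and convex. A sequence of charts is a \emph{germ} of the environment, with \emph{jet} $H$ and \emph{shadow} $\Sigma$, if for every $L>0$:
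\begin{enumerate}[label=(G\arabic*)]
\item $\displaystyle\limsup_n\sup_{\R^k\times K}\bigl(w_n(z,y)+\min\{\tfrac12H(R_ny)[z],L|z|\}\bigr)\le0$;
\item $R_n\{y\in K:w_n(0,y)\ge-L\}\to\Sigma$ in the Hausdorff metric;
\item $\mathcal U_n(L)\subset\cN_n$ for all large $n$.
\end{enumerate}
\end{definition}

Multiplying all the $s_n$ by a constant gives a germ with the same jet and shadow. Semiconvexity gives $w_n(0,y)\ge2w_n(z,y)-w_n(2z,y)-\Lambda|z|^2$. Hence, for a germ,
\begin{equation}\label{eq:depth}
 (z_n)\text{ bounded and }\inf_n w_n(z_n,y_n)>-\infty
 \quad\Longrightarrow\quad \dist(R_ny_n,\Sigma)\to0 .
\end{equation}
If $\xi\in\Sigma$, choose $y_n$ with $w_n(0,y_n)\to0$ and $R_ny_n\to\xi$. Then
\begin{equation}\label{eq:lower}
 w_n(z,y_n)+w_n(-z,y_n)\ge-\Lambda|z|^2-o(1),
\end{equation}
and so $H(\xi)\le\Lambda I$.

A limit relation which holds for each fixed integer value of a parameter also holds when the parameter tends to infinity slowly enough with $n$. This is what ``slowly'' means below.

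\begin{lemma}\label{lem:germs}
\begin{enumerate}[label=(\alph*)]
\item Consider a sequence of germs whose operators are uniformly bounded and whose jets are uniformly positive definite. Suppose that the jets converge to $H$ and the shadows to $\Sigma$. Choosing from each germ a chart of sufficiently large index, together with its open set and operator, gives a germ with jet $H$ and shadow $\Sigma$.
\item Let $(F_n,u_n)$ be states for $R_n$ with $F_n\in\cN_n$. Suppose that their jets and shadows converge as in (a). For sufficiently small $s_n$ they form a germ with jet $H$ and shadow $\Sigma$.
\item Suppose that a sequence of charts satisfies (G1) and (G3), that $w_n(0,y_n)\ge-1$, and that $R_ny_n\to\xi$. Then the environment has a germ with the same jet whose shadow contains $\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $H(R_ny)\ge cI$, the minimum in (G1) equals $L|z|$ for $|z|\ge2L/c$. It therefore depends continuously on $H$, uniformly in $(z,y)$, and (a) is a diagonal argument.

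A state satisfies $W_F(u+v,y)\le-c'|v|^2$ everywhere for some $c'>0$, by compactness and \eqref{eq:phi}. So a single state, with scales tending to $0$, is a germ. Now (b) follows as (a) does.

For (c), pass to a subsequence along which $R_n\{w_n(0,\cdot)\ge-L\}$ converges for every integer $L\ge1$. The limits increase with $L$; let $\Sigma$ be the closure of their union. Let $b_n\to\infty$ so slowly that the sets for $L=b_n$ and for $L=b_n^3$ both converge to $\Sigma$, and that (G1) and (G3) hold with $L=b_n^3$. Then replace $s_n$ by $b_ns_n$.
\end{proof}

\begin{lemma}[Restriction]\label{lem:restrict}
Given a germ with shadow $\Sigma$, there are open sets $\cN_n'\subset\cN_n$ with the following properties. The given germ is a germ of $(\cN_n',R_n)$. Every germ of $(\cN_n',R_n)$ has its shadow inside $\Sigma$. If $F_n'\in\cN_n'$ and $(u_n',y_n)$ maximizes $W_{F'_n}$, then $\dist(R_ny_n,\Sigma)\to0$.
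\end{lemma}

\begin{proof}
Fix $L$. If $F_n'\in\mathcal U_n(L)$ and $W_{F_n'}(u_n+s_nz_n,y_n)\ge-L^2s_n^2$, then
$w_n(z_n,y_n)\ge-L^2-L(1+|z_n|)$. By (G1) the $z_n$ are bounded, so \eqref{eq:depth} gives $\dist(R_ny_n,\Sigma)\to0$. This implication persists for $L=L_n\to\infty$ slowly. Put $\cN_n'=\mathcal U_n(L_n)$.

The implication applies to maximizers, since $\max W_{F_n'}\ge-(L_n+1)s_n^2$ for large $n$. It also applies to the sets in (G2) for any germ of the new environment, since (G3) forces the scales $s_n'$ of such a germ to satisfy $s_n'^2\le2L_ns_n^2$.
\end{proof}

\begin{lemma}[Pushing]\label{lem:push}
Consider a germ of an environment $(\cN_n,(R_n,f_n))$, where $f_n\in X^*$, with jet $H$ and shadow $\Sigma\subset\R^d\times\R$. Let $\ell:\R^d\to\R$ be an affine function whose graph supports $\Sigma$. Suppose that $H^\ell(\zeta)=H(\zeta,\ell(\zeta))$ is uniformly positive definite on $\bigcup R_n(K)$. Then there is a germ of the same environment whose jet is $H^\ell$, independent of the last coordinate, and whose shadow is $\Sigma\cap\operatorname{graph}\ell$. Its functions satisfy, for every $L$,
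\begin{equation}\label{eq:push}
 w_n^\ell\le\max\{w_n,-L\}+o(1)\quad\text{uniformly on }B_L\times K .
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $\Sigma$ lies below the graph; the other case is symmetric. Put $d_n=f_n-\ell\circ R_n$ and consider $w_n+td_n$ for a fixed $t>0$. By \eqref{eq:depth}, $d_n(y)\le o(1)$ wherever $z$ is bounded and $w_n(z,y)$ is bounded below. This gives \eqref{eq:push}.

For given $L$, the minima in (G1) for $H$ and for $H^\ell$ differ by at most $C_L|d_n(y)|$. So if $t\ge C_L$, then $w_n+td_n$ satisfies (G1) for $H^\ell$ and this $L$ on bounded sets of $z$. For large $z$ it does so by the original (G1) with $L+1$.

Finally, the sets $(R_n,f_n)\{w_n(0,\cdot)+td_n\ge-L\}$ approach every point of $\Sigma\cap\operatorname{graph}\ell$, and they accumulate only on $\{(\zeta,\eta)\in\Sigma:\eta\ge\ell(\zeta)-L/t\}$. It remains to take $w_n^\ell=w_n+t_nd_n$ with $t_n\to\infty$ slowly.
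\end{proof}

When the jet does not depend on the last coordinate, we may forget $f_n$. This gives a germ of $(\cN_n,R_n)$ with the projected shadow.

We now normalize the coordinates. Fix $\delta>0$ and let $\cN^0$ be the set of perturbations with $\|f\|,|b|,\|U\|<\delta$. Consider the constant environment $\cN^0$ with $d=0$, in which jets are just matrices.

\begin{lemma}\label{lem:start}
After a linear change of the variable $u$, this environment has a germ with jet $I$, and all its jets have determinant at most $1$. Moreover, every germ with jet $I$ satisfies $\max_yw_n(z,y)\to-\frac12|z|^2$ locally uniformly.
\end{lemma}

\begin{proof}
For any chart, consider the convex function $\Phi(q)=\max_{z,y}(w(z,y)+q\cdot z)$. Suppose that it has a second-order expansion at $q$, with gradient $z_0$ and Hessian $Q$. Semiconvexity of $w$ gives $Q\ge\Lambda^{-1}I$. For all $(z,y)$ and small $q'$,
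\[
 w(z,y)+q\cdot z-\Phi(q)\le-q'\cdot(z-z_0)+\tfrac12Q[q']+o(|q'|^2).
\]
So the left side is negative for $z\ne z_0$. Taking $q'=Q^{-1}(z-z_0)$ shows that it defines a state with jet $Q^{-1}$.

In particular, germs exist. Their jets are at most $\Lambda I$, and by Lemma~\ref{lem:germs}(a) one of them has maximal determinant. Change coordinates so that it becomes $I$, and adjust $\Lambda$.

Take a germ with jet $I$, with associated functions $\Phi_n$. On any bounded set and for large $n$, the states just described have their perturbations in $\cN^0$. Hence $\det D^2\Phi_n\ge1$ almost everywhere on that set. By the arithmetic--geometric mean inequality and convexity, $\Delta\Phi_n\ge k$ there as distributions. Also $\Phi_n(0)\to0$ and $\limsup\Phi_n(q)\le|q|^2/2$. For any limit $\Phi$ of a subsequence, the function $\Phi-|q|^2/2$ is thus subharmonic, nonpositive and zero at $0$. It must vanish identically.

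It follows that the maximizers $z_n\in\partial\Phi_n(q)$ tend to $q$, and that $\max_yw_n(z_n,y)\to-|q|^2/2$. The functions $\max_yw_n(\cdot,y)$ are uniformly semiconvex and locally uniformly bounded, hence locally equi-Lipschitz. The last assertion follows.
\end{proof}

These coordinates and this $\Lambda$ are kept from now on.

\section{Frames and the main estimate}

In this section $C$ denotes constants depending only on $k$ and $\Lambda$. In particular, they do not depend on $d$. Put
\[
 p=16(k+1),\qquad c_0=\bigl(100k^4(\Lambda+1)^2\bigr)^{-1},\qquad t_0=2^{-k-3}.
\]

We first choose a weight. Take a smooth radial $\varphi$ supported in $B_2$, with $0\le\varphi\le2$ and $\varphi=2$ on $B_1$. Let $\chi_1$ be the radial function which vanishes outside $B_2$ and has Laplacian $\varphi-t_0^{-k}\varphi(\cdot/t_0)$. It is radially nonincreasing, hence nonnegative. The function $(16-|z|^2)_+^{3p}$ is subharmonic outside $B_1$. Adding a small positive multiple of it to $\chi_1$ gives a function $\chi$, positive exactly on $B_4$, such that
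\begin{equation}\label{eq:chi}
 \chi^{1/p}\in C^2,\qquad |D^2\chi|\le C\chi^{1-2/p},\qquad
 \Delta\chi\ge1_{B_1}-2t_0^{-k}1_{B_{2t_0}} .
\end{equation}
Let $\theta=\frac14\inf_{B_1}\chi$. A small number $\eps>0$ and small numbers $\kappa(\Gamma)\in(0,\eps^2)$, for $\Gamma\ge1$, will be fixed in the proof of Proposition~\ref{prop:main}. The first depends only on $k,\Lambda$, and $\kappa(\Gamma)$ depends only on $k,\Lambda,\Gamma$.

Consider an environment with $\sup_n\sup_K|R_ny|<\eps/2$. A \emph{configuration} is a triple
\[
 \bx=(S,A,\xi)\in\Sym\times\Lop(\R^d,\Sym)\times\R^d
\]
such that $H(\zeta)=S+A(\zeta-\xi)$ is the jet of a germ whose shadow contains $\xi$, and
\begin{equation}\label{eq:adm}
 S\ge\tfrac12I,\qquad H(\zeta)\ge\tfrac14I\quad(|\zeta|\le\eps).
\end{equation}
We say that the germ \emph{realizes} $\bx$, and use the same word for states. Since $S\le\Lambda I$, condition \eqref{eq:adm} bounds $A$. So the set $\cX$ of configurations is compact, by Lemma~\ref{lem:germs}(a).

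For a germ realizing $\bx$, and $\gamma>0$, put
\[
 v_n(z,y)=w_n(z,y)+\tfrac12H(R_ny)[z],\qquad
 \omega_n^\gamma(z)=\min_{y\in K}\bigl(\gamma|R_ny-\xi|^2-v_n(z,y)\bigr).
\]
By (G1) and \eqref{eq:lower}, $-o(1)\le\omega_n^\gamma(z)\le\Lambda|z|^2+o(1)$ locally uniformly. The \emph{gap} of $\bx$ is
\[
 \Omega(\bx)=\sup\ \limsup_n\frac1{|B_1|}\int_{B_1}\omega_n^\theta ,
\]
the supremum being taken over all germs realizing $\bx$. It measures how far the upper bound (G1) can be from an equality. The diagonal argument of Lemma~\ref{lem:germs}(a) shows that $\Omega$ is upper semicontinuous. Rescaling a germ gives
\begin{equation}\label{eq:scale}
 \limsup_n\frac1{|B_t|}\int_{B_t}\omega_n^{\theta t^2}\le t^2\Omega(\bx)\qquad(t>0).
\end{equation}

\begin{definition}
A \emph{frame} is such an environment together with a configuration $\bx_0=(S_0,A_0,\xi_0)$ and the following data. We call $\xi_0$ its \emph{centre}.
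\begin{enumerate}[label=(F\arabic*)]
\item A polynomial
\[
 P(\bx)=-\det(2S-I)-2c_0|S-I|^2+\tau|\bx|^2+(\text{an affine function of }\bx),
\]
with $10\eps<\tau<20\eps$, which vanishes at $\bx_0$ and is positive on $\cX\setminus\{\bx_0\}$. We write $M=-\partial_SP(\bx_0)$ and $\beta=\partial_AP(\bx_0)\in\Lop(\R^d,\Sym)$. We require $|S_0-I|$, $|A_0|$ and $|M-2I|$ to be less than $\eps$.
\item Numbers $\Gamma\ge1\ge\rho>0$ and a compact convex set $\Pi$ containing the ball of radius $\rho$ about $\xi_0$. The shadow $\Sigma$ of any germ realizing any $\bx\in\cX$ must satisfy $\dist(\zeta,\Sigma)\le\Gamma|\bx-\bx_0|$ for $\zeta\in\Pi$, and must contain $\Pi$ if $|\bx-\bx_0|\le\rho$.
\item A finitely supported probability measure $\nu$ on the interior of $\Pi$, with barycentre $\xi_0$, such that
\[
 |\beta q|<\eps\int|q\cdot(\zeta-\xi_0)|\,d\nu(\zeta)\qquad(q\in\R^d\setminus\{0\}).
\]
\item The inequality $\Omega(\bx_0)<\kappa(\Gamma)\rho^2$.
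\end{enumerate}
A frame is \emph{constant} if its environment does not depend on $n$.
\end{definition}

\begin{lemma}\label{lem:first}
The environment $\cN^0$, with $d=0$, carries a constant frame.
\end{lemma}

\begin{proof}
Take $S_0=I$ and $P(S)=1-\det(2S-I)-(2c_0-15\eps)|S-I|^2$. A configuration has eigenvalues $\lambda_i\in[\frac12,\Lambda]$ and determinant at most $1$. Hence
\[
 \det(2S-I)=(\det S)^2\prod_i\bigl(1-(1-\lambda_i^{-1})^2\bigr)\le1-\frac{|S-I|^2}{k\Lambda^2},
\]
which gives (F1). Conditions (F2) and (F3) are trivial, and $\Omega(I)=0$ by Lemma~\ref{lem:start}.
\end{proof}

The next result says that a small gap must in fact vanish, and that germs can then be turned back into states.

\begin{proposition}\label{prop:main}
In every frame, all $\bx\in\cX$ sufficiently close to $\bx_0$ satisfy
\[
 \Omega(\bx)\le C\bigl(P(\bx)+|\bx-\bx_0|^2\bigr).
\]
Moreover, for infinitely many $n$ there are states for $R_n$, with perturbations in $\cN_n$, which realize triples converging to $\bx_0$.
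\end{proposition}

\begin{proof}
Until $\eps$ is fixed, $C$ is independent of $\eps$, while $C_\eps$ may depend on it. Write $\kappa=\kappa(\Gamma)$ and $e=|\bx-\bx_0|$. By (F4) and semicontinuity, for $\bx=(S,A,\xi)$ near $\bx_0$ we can choose a number $\Omega>\Omega(\bx)$ such that
\begin{equation}\label{eq:small}
 \Omega+P(\bx)+e^2<\kappa\rho^2 .
\end{equation}
Fix a germ realizing $\bx$. After subtracting constants $o(1)$ from the $w_n$, we may assume that $v_n\le0$ on $B_6\times K$. We take $n$ large, drop it from the notation, and write $\omega=\omega^\theta$.

\medskip\noindent\emph{Step 1: two correcting functions.}
Let $g\in H^1_0(B_5;\R^d)$ minimize the convex functional
\[
 \int_{B_5}\Bigl(\tfrac12|\nabla g|^2+\psi\Bigr),\qquad
 \psi(z)=\max_{y\in K}\bigl(v(z,y)+g(z)\cdot(Ry-\xi)\bigr).
\]
The Euler--Lagrange inclusion says that, almost everywhere, $\Delta g(z)=Ry-\xi$ for some $y$ attaining this maximum. Thus $|\Delta g|\le\eps$, $g\in W^{2,p}$, and $\nabla g$ is $\frac12$-H\"older with constant $C$. For every $\gamma>0$ we have, almost everywhere,
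\begin{equation}\label{eq:psi}
 \psi\ge-\omega^\gamma-\frac{|g|^2}{4\gamma},\qquad
 \psi\le g\cdot\Delta g,\qquad
 \psi\le-\omega+\theta|\Delta g|^2+g\cdot\Delta g .
\end{equation}
The minimum of the functional is nonpositive. Also $\int_{B_6}\omega\le C\Omega$ by \eqref{eq:scale}, and $\omega^\gamma\le(\gamma/\theta)\omega$ for $\gamma\ge\theta$. The first inequality of \eqref{eq:psi}, with $\gamma$ large, and Poincar\'e's inequality therefore give
\begin{equation}\label{eq:energy}
 \int_{B_5}\bigl(|g|^2+|\nabla g|^2+|\psi|\bigr)\le C\Omega .
\end{equation}
The function $\omega$ is semiconcave and bounded on $B_6$, hence $C$-Lipschitz on $B_5$. By interpolation, $|g|$, $|\nabla g|$, $\omega$ and $|\psi|$ are bounded on $B_5$ by
\[
 \sigma:=C\Omega^{1/(2k+2)} .
\]
This number is small when $\kappa$ is small, and $\sigma^{p/4}\le C\Omega^2$.

Put $Q(z)=\frac12(S-\frac12I)[z]$. Define $h$ by requiring that $h-Q$ be the concave envelope of $\psi-Q$ on $\overline B_5$. Then $\psi\le h\le\sigma$.

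Let $l$ be an affine function supporting $h-Q$ at $z\in B_{9/2}$. The uniformly convex quadratic $l+Q$ is at least $-\sigma$ on $B_5$. It is at most $\sigma$ at $z$, and at every point where $l$ touches $\psi-Q$. Those points are therefore within $C\sqrt\sigma$ of $z$. Consequently, on $B_{9/2}$,
\[
 h(z)=\sup\sum_i\alpha_i\bigl(\psi(z+z_i)-Q(z_i)\bigr),
\]
the supremum being over convex combinations with $\sum\alpha_iz_i=0$ and $|z_i|\le\frac14$.

Now $\Delta\psi\ge-k\Lambda-1$ as distributions, because $\psi$ is a continuous supremum of functions with this property. The same then holds for $h$ on $B_{9/2}$. Since also $D^2h\le I$, we obtain
\[
 h\in C^{1,1}(B_{9/2}),\qquad |D^2h|\le k^2(\Lambda+1),\qquad |\nabla h|\le C\sqrt\sigma\ \text{ on }B_4 .
\]
Where $h>\psi$, the envelope is affine on a segment through the point. Hence
\begin{equation}\label{eq:contact}
 \det\bigl(2(S-D^2h)-I\bigr)=0\quad\text{almost everywhere on }B_4\cap\{h>\psi\}.
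\end{equation}

\medskip\noindent\emph{Step 2: new states.}
For almost every $z\in B_4$ define
\[
 S(z)=S-D^2h+(A+D^2g)\Delta g,\qquad
 \bx(z)=\bigl(S(z),\,A+D^2g,\,\xi+\Delta g\bigr),
\]
where $D^2g(z)$ is viewed in $\Lop(\R^d,\Sym)$. Let
\[
 E_0=\{z\in B_4:\cM g(z)>1\},\qquad
 E=E_0\cup\{z\in B_4:\det(2S(z)-I)\le\tfrac12\}.
\]
Off $E_0$ we have $|D^2g|\le C$, so $S(z)$ is within $C\eps$ of $S-D^2h\ge\frac12I$. For small $\eps$ it follows that, almost everywhere off $E$, the triple $\bx(z)$ satisfies \eqref{eq:adm}, and that $h(z)=\psi(z)$ by \eqref{eq:contact}.

We claim that for almost every $z_1\in B_4\setminus E$ the triple $\bx(z_1)$ is realized by a state with perturbation in $\cN_n$. Put
\[
 \Theta(z,y)=\tfrac12H(Ry)[z]+g(z)\cdot(Ry-\xi)-h(z),
\]
and let $\Theta_1$ be its first-order Taylor polynomial in $z$ at $z_1$. Then $\Theta_1$ is affine in each variable. By (G3), adding it to $w$ corresponds to a perturbation in $\cN_n$.

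On $B_5\times K$ we have $w+\Theta\le0$. Equality holds at $z_1$ exactly for the maximizers defining $\psi(z_1)$. Concavity of $h-Q$ and $\cM g(z_1)\le1$ give $\Theta-\Theta_1\ge\frac18|z-z_1|^2$ on $B_5\times K$.

For $|z|\ge5$ we have $|z-z_1|\ge1$, $\Theta_1\le C|z|$, and
\[
 \Theta_1\le\tfrac12H(Ry)[z]-\tfrac14|z-z_1|^2+C\sqrt\sigma\,|z-z_1| .
\]
So (G1) gives $w+\Theta_1<0$ there too. The second-order expansion of $\Theta$ at $z_1$ now proves the claim.

Let $\Sigma(z)$ be the shadow of the state obtained at $z$. Since $v\le0$,
\begin{equation}\label{eq:face}
 g(z)\cdot(\zeta-\xi)\ge\psi(z)\qquad(\zeta\in\Sigma(z)).
\end{equation}
By Lemma~\ref{lem:germs}(b) and compactness, $P(\bx(z))\ge-o(1)$, and $\Sigma(z)$ satisfies both assertions of (F2) up to a distance $o(1)$. These errors tend to $0$ as $n\to\infty$, uniformly in $z\notin E$.

\medskip\noindent\emph{Step 3: a pointwise inequality.}
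By (F2), $(S_0+A_0q,A_0,\xi_0+q)\in\cX$ for all small $q$. Hence $\partial_\xi P(\bx_0)\cdot q=M:A_0q$. For an increment $\dot\bx=(\dot S,\dot A,\dot\xi)$ we thus have
\[
 P(\bx_0+\dot\bx)=M:(A_0\dot\xi-\dot S)+\beta:\dot A-N(\dot S)-2c_0|\dot S|^2+\tau|\dot\bx|^2 .
\]
Here $N$ is a linear combination, with coefficients at most $C$, of minors of order at least two. Note that $|\beta|\le C\eps$ by (F3).

Off $E_0$ we have $|(A+D^2g)\Delta g|\le C\eps|D^2g|$ and
\[
 M:(D^2g\,\Delta g)\ge2|\Delta g|^2-C\eps|D^2g|^2 .
\]
Substituting $\bx(z)$ and using Young's inequality on the cross terms, we obtain, off $E_0$,
\[
 P(\bx(z))+2|\Delta g|^2+c_0|D^2h|^2\le\Xi(z),
\]
where
\[
 \Xi=P(\bx)+C_\eps e^2+M:D^2h+\beta:D^2g-N(-D^2h)+C\eps|D^2g|^2 .
\]
On $E\setminus E_0$, condition (F1) gives directly
\[
 P(\bx(z))\ge1-\det(2S(z)-I)-2c_0|S(z)-I|^2-C\eps\ge\tfrac14 .
\]
On $E_0$ we use only that $\Xi\ge-C$ and that $\Delta g$ and $D^2h$ are bounded. Altogether, almost everywhere in $B_4$,
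\begin{equation}\label{eq:point}
 \tfrac141_E+2|\Delta g|^2+c_0|D^2h|^2\le\Xi+C1_{E_0}+o(1).
\end{equation}

\medskip\noindent\emph{Step 4: integration.}
We integrate \eqref{eq:point} against $\chi$. Put
\[
 J=\int\chi\bigl(1_E+|\Delta g|^2+|D^2h|^2\bigr),\qquad G=\int_{B_4}|g|^2 .
\]
Two integrations by parts and \eqref{eq:energy} give
\begin{equation}\label{eq:a}
 \int\chi|D^2g|^2\le\int\chi|\Delta g|^2+C\Omega .
\end{equation}
With $\chi_*=\chi^{1/p}$, the product rule for Taylor remainders gives $\chi_*\cM g\le\cM(\chi_*g)+C\sigma$. By \eqref{eq:CZ},
\begin{equation}\label{eq:b}
 \int_{E_0}\chi\le C\int\chi|\Delta g|^p+C\sigma^p\le C\eps J+C\Omega^2 .
\end{equation}
For any $\eps'>0$, Young's inequality gives
\begin{equation}\label{eq:young}
 \sigma\int_E\chi^{1-4/p}\le\eps'J+C_{\eps'}\Omega^2 .
\end{equation}

The cofactors of a minor of a Hessian are divergence free in both indices. So two derivatives can be moved onto $\chi$ in the integral of $N(-D^2h)$. Since $h=\psi$ off $E$, \eqref{eq:energy} and \eqref{eq:young} yield
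\begin{equation}\label{eq:c}
\begin{aligned}
 \Bigl|\int\chi N(-D^2h)\Bigr|&\le C\int|h|\,|D^2h|\,|D^2\chi|\\
 &\le\eps J+C_\eps\int h^2\chi^{1-4/p}\le2\eps J+C_\eps\sigma\Omega .
\end{aligned}
\end{equation}

Next write $\Delta\chi=1_{B_1}-2t_0^{-k}1_{B_{2t_0}}+\mu$, where $0\le\mu\le C\chi^{1/2}$. To these three terms we apply, respectively, the third, the first (with $\gamma=4\theta t_0^2$) and the second inequality of \eqref{eq:psi}. By \eqref{eq:scale} and the choices of $t_0$ and $\theta$,
\[
 \int\psi\,\Delta\chi\le-\int_{B_1}\omega+\tfrac14|B_1|\Omega+\tfrac12\int\chi|\Delta g|^2+CG .
\]
Using $|M-2I|<\eps$, \eqref{eq:energy} and \eqref{eq:young}, we deduce
\begin{equation}\label{eq:d}
\begin{aligned}
 \int\chi\,M:D^2h\le{}&-2\int_{B_1}\omega+\tfrac12|B_1|\Omega+\int\chi|\Delta g|^2\\
 &+CG+C\eps\Omega+\eps J+C_\eps\Omega^2 .
\end{aligned}
\end{equation}

It remains to treat $\beta$. Off $E$, \eqref{eq:face} and (F2) show that, for $\zeta\in\Pi$,
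\[
 g\cdot(\zeta-\xi_0)\ge-|\psi|-C\Gamma|g|\bigl(e+|D^2h|+|D^2g|\bigr)-o(1).
\]
The left side has $\nu$-mean zero, so its $L_1(\nu)$ norm is twice that of its negative part. By (F3),
\[
 |\beta g|\le2\eps|\psi|+C\Gamma|g|\bigl(e+|D^2h|+|D^2g|\bigr)+o(1)\quad\text{off }E .
\]
On $E$ we have $|\beta g|\le\sigma$. Since $|D^2\chi|^2\le C\chi$, it follows that
\begin{equation}\label{eq:e}
 \int\chi\,\beta:D^2g=\int(\beta g):D^2\chi
 \le C\eps(J+\Omega+e^2)+C_\eps\Gamma^2G+C_\eps\Omega^2+o(1).
\end{equation}

Insert \eqref{eq:a}, \eqref{eq:b} and \eqref{eq:c}--\eqref{eq:e} in the integral of \eqref{eq:point}. We now fix $\eps$ so small that the terms $C\eps J$ are absorbed on the left and the terms $C\eps\Omega$ add up to at most $\frac18|B_1|\Omega$. If $\kappa$, and hence $\sigma$, is small enough, the result is
\begin{equation}\label{eq:master}
 \tfrac12c_0J+2\int_{B_1}\omega\le C\bigl(P(\bx)+e^2\bigr)+\tfrac34|B_1|\Omega+C\Gamma^2G+o(1).
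\end{equation}

\medskip\noindent\emph{Step 5: the term $G$.}
By \eqref{eq:small}, \eqref{eq:energy} and \eqref{eq:master}, $J\le C\Gamma^2\kappa\rho^2$. Together with \eqref{eq:a}, this shows that the set
\[
 E'=E\cup\{z\in B_4:|\bx(z)-\bx_0|>\rho\}
\]
satisfies $\int_{E'}\chi\le C\Gamma^2\kappa$. Off $E'$, the shadow $\Sigma(z)$ comes within $o(1)$ of every point of the ball of radius $\rho$ about $\xi_0$. So \eqref{eq:face} gives $\rho|g|\le2|\psi|$ there.

Let $E''=\{z\in B_4:|g|^2>\sqrt\kappa\,\Omega\}$. By Chebyshev's inequality and \eqref{eq:energy},
\[
 |E''\setminus E'|\le\frac{C\sqrt\Omega}{\rho\kappa^{1/4}}\le C\kappa^{1/4}.
\]
As $\chi>0$ on $B_4$, the measure of $E''$ is as small as we wish once $\kappa$ is small in terms of $k,\Lambda,\Gamma$. The H\"older and Sobolev inequalities give
\[
 G\le C\bigl(\sqrt\kappa+|E''|^{1/k}\bigr)\Omega .
\]
We can therefore fix $\kappa(\Gamma)$ so that $C\Gamma^2G\le\frac14|B_1|\Omega$ in \eqref{eq:master}.

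Let $n\to\infty$, take the supremum over the germs, and let $\Omega$ decrease to $\Omega(\bx)$. We get $2\Omega(\bx)\le C(P(\bx)+e^2)+\Omega(\bx)$, which is the first assertion.

For $\bx=\bx_0$ we may now take $\Omega$ arbitrarily small, so \eqref{eq:master} gives $J\to0$ as $n\to\infty$. By \eqref{eq:a}, there are points $z\notin E$ at which $\bx(z)$ tends to $\bx_0$. Step~2 supplies the required states.
\end{proof}

\begin{lemma}[Localization]\label{lem:local}
Given a frame, take states as in Proposition~\ref{prop:main}, and any open neighbourhoods $\cN_n'\subset\cN_n$ of their perturbations. For each large $n$, the constant environment $(\cN_n',R_n)$ carries a frame. The centres of these frames converge to $\xi_0$.
\end{lemma}

\begin{proof}
Let $\cX_n$ and $\Omega_n$ refer to the $n$th constant environment. Choose, for each $n$, any germ realizing some $\bx_n\in\cX_n$. By Lemma~\ref{lem:germs}(a), along a subsequence the $\bx_n$ and the shadows converge to some $\bx\in\cX$ and to the shadow of a germ realizing it. In the same way, $\limsup\Omega_n(\bx_n)\le\Omega(\bx)$ along that subsequence.

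Let $\bx_n$ minimize $P$ on $\cX_n$. The given states show that $\limsup P(\bx_n)\le0$. Hence $\bx_n\to\bx_0$ and $\Omega_n(\bx_n)\to\Omega(\bx_0)=0$. For small $\tau'>0$, the polynomial $P-P(\bx_n)+\tau'|\cdot-\bx_n|^2$ satisfies (F1).

Choose a compact convex set $\Pi'\subset\operatorname{int}\Pi$ whose interior contains the support of $\nu$. Convex sets which converge to a set containing $\Pi$ eventually contain $\Pi'$. So (F2) holds for large $n$ with $\Pi'$, a small fixed $\rho'$, and $\Gamma'=1/\rho'$. A small translate of $\nu$ gives (F3). Finally (F4) holds because $\Omega_n(\bx_n)\to0$.
\end{proof}

\section{Splitting a frame}

Fix a constant frame on $(\cN,R)$, and let $H_0$ be the jet of $\bx_0$. Fix also a weak$^*$ null sequence $(f^j)$, and put
\[
 \cO=\R\setminus\bigl((-\tfrac1{10},\tfrac1{10})\cup(\tfrac9{10},\tfrac{11}{10})\bigr).
\]
The \emph{fibre} of a set $\Sigma\subset\R^d\times\R$ is $\{\eta:(\xi_0,\eta)\in\Sigma\}$. Consider all environments $(\cN,(R,f_n))$ in which each $f_n$ is one of the $f^j$, and all their germs with jet $H_0$. Let $\mathcal S$ be the family of those shadows of such germs whose fibre meets $\cO$.

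By Lemma~\ref{lem:germs}(a), $\mathcal S$ is compact. By (F2), the projection of each of its members to $\R^d$ contains $\Pi$. In particular, the fibre depends continuously on $\Sigma\in\mathcal S$.

\begin{proposition}\label{prop:split}
Suppose that $\mathcal S\ne\emptyset$ and that no fibre of a member of $\mathcal S$ has an endpoint in $\cO$. Then there are $\cN_n\subset\cN$ and $f_n\in\{f^j\}$ such that $(\cN_n,(R,\lambda f_n))$ carries a frame for every small $\lambda>0$. Its centre $(\xi_\lambda,\lambda\eta_\lambda)$ satisfies $\xi_\lambda\to\xi_0$ and $\eta_\lambda\to\eta_0\in(\frac25,\frac35)$ as $\lambda\to0$.
\end{proposition}

\begin{proof}
Choose $\Sigma^0\in\mathcal S$ with a shortest fibre. One endpoint of this fibre is within $\frac1{10}$ of $0$, and the other is within $\frac1{10}$ of $1$. Let $\eta_0$ be its midpoint. Apply Lemma~\ref{lem:restrict} to a germ with jet $H_0$ and shadow $\Sigma^0$. We obtain an environment $(\cN_n,(R,f_n))$ which has this germ, and all of whose shadows lie in $\Sigma^0$.

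\medskip\noindent\emph{Step 1: nearby shadows.}
Consider any sequence of germs of this environment whose jets tend to $H_0$, and whose shadows $\Sigma$ contain points $(\xi,\eta)$ with $\xi\to\xi_0$. We claim the following.
\begin{enumerate}[label=(\roman*)]
\item Eventually, the part of $\Sigma$ over $\Pi$ is the region between the graphs of two affine functions $\ell_-\le\ell_+$, and these graphs support $\Sigma$. In particular this holds for $\Sigma^0$, with functions $\ell^0_\pm$.
\item If $|\eta-\eta_0|\le\frac14$ along the sequence, then $\ell_\pm\to\ell_\pm^0$.
\end{enumerate}

By Lemma~\ref{lem:germs}(a) and (F2), the projection of any limit of the shadows contains $\Pi$. So there are affine functions $\ell_\pm$, with bounded slopes, whose graphs support $\Sigma$ from above and from below over the point $\xi$. Apply Lemma~\ref{lem:push} to them and forget $f_n$. We obtain germs of $(\cN,R)$ realizing configurations $\bx_\pm\to\bx_0$, with third component $\xi$. By (F2) their shadows contain $\Pi$, which is (i).

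In case (ii) we have $\eta\in\cO$. Every limit shadow therefore belongs to $\mathcal S$ and lies in $\Sigma^0$. By minimality it has the same fibre as $\Sigma^0$. Two affine functions which are ordered on $\Pi$ and agree at the interior point $\xi_0$ are equal. This proves (ii).

\medskip\noindent\emph{Step 2: the new potential.}
A configuration of $(\cN_n,(R,\lambda f_n))$ has the form
\[
 \by=\bigl(S,(A,a),(\xi,\lambda\eta)\bigr),\qquad a\in\Sym .
\]
These configurations are bounded uniformly in $\lambda$. We write $\bx=(S,A,\xi)$. We continue to describe shadows in the unscaled coordinate $\eta$, in which the last slope of the jet is $\lambda a$. The choice $\bx=\bx_0$, $a=0$, $\eta=\eta_0$ gives a configuration $\by_0$.

Put $\ell^0=\frac12(\ell_+^0+\ell_-^0)$, fix $0<\tau'<20\eps-\tau$, and define
\[
 P'(\by)=P(\bx)+\lambda\,a:\beta\nabla\ell^0
 +\tau\bigl(|a|^2+\lambda^2|\eta-\eta_0|^2\bigr)+\tau'|\by-\by_0|^2 .
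\]
Let $\by=\by_\lambda$ minimize $P'$ over the configurations, so that $P'(\by)\le P'(\by_0)=0$. Choose any germ realizing it. The estimates below, as $\lambda\to0$, hold for all such choices and are therefore uniform.

By Lemma~\ref{lem:germs}(a), the limit points of $\bx$ lie in $\cX$, and $P\le0$ at them. Hence $\bx\to\bx_0$ and Step~1 applies. It gives
\[
 \bx_\pm=\bx+\lambda\bigl((\ell_\pm(\xi)-\eta)a,\ a\otimes\nabla\ell_\pm,\ 0\bigr)\in\cX .
\]
Choose a convex combination $\ell=\alpha_+\ell_++\alpha_-\ell_-$ with $\ell(\xi)=\eta$. By Taylor's formula,
\begin{equation}\label{eq:taylor}
 \sum_\pm\alpha_\pm P(\bx_\pm)=P(\bx)+\lambda\,a:\beta\nabla\ell+O\bigl(\lambda|\by-\by_0|^2\bigr).
\end{equation}

Since $\ell_-^0\le\ell\le\ell_+^0$ on $\Pi$, we always have $\int|\ell-\ell^0|\,d\nu\le\frac35$. If $|\eta-\eta_0|\le\frac14$, then (ii) shows that this integral equals $|\eta-\eta_0|+o(1)$. In both cases (F3) gives
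\[
 |\beta\nabla(\ell-\ell^0)|\le2\eps\int|\ell-\ell^0|\,d\nu\le6\eps|\eta-\eta_0|+o(1).
\]
Combining this with \eqref{eq:taylor}, $P'(\by)\le0$ and $\tau>10\eps$, we find
\[
 \sum_\pm\alpha_\pm P(\bx_\pm)+\tfrac12\tau'|\by-\by_0|^2\le o(\lambda)|a| .
\]
Both terms on the left are nonnegative, and $|a|\le|\by-\by_0|$. Hence $|\by-\by_0|=o(\lambda)$. In particular $\eta\to\eta_0$ and $\alpha_\pm\to\frac12$. It follows that $P(\bx_\pm)+|\bx_\pm-\bx_0|^2=o(\lambda^2)$. By Proposition~\ref{prop:main}, applied to the old frame,
\begin{equation}\label{eq:oldgap}
 \Omega(\bx_\pm)=o(\lambda^2).
\end{equation}

\medskip\noindent\emph{Step 3: the frame conditions.}
We take $\by_\lambda$ as the distinguished configuration. For small $\tau''>0$, the polynomial $P'-P'(\by_\lambda)+\tau''|\cdot-\by_\lambda|^2$ satisfies (F1).

Choose a compact convex set $\Pi'\subset\operatorname{int}\Pi$ whose interior contains the support of $\nu$. As $\ell_+^0>\ell_-^0$ on $\Pi'$, there is $0<r<\frac18$ such that
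\[
 \Pi_1=\{(\zeta,\eta):\zeta\in\Pi',\ |\eta-\ell^0(\zeta)|\le2r\}
\]
lies in the interior of $\Sigma^0$. By Step~1 there is $\rho_1>0$ with the following property, for all small $\lambda$. If a germ realizes a configuration $\by$ with $|\bx-\bx_0|\le\rho_1$, then the projection of its shadow contains $\Pi$. If also $|\eta-\eta_0|\le\frac14$, then its shadow contains $\Pi_1$.

Now scale the last coordinate by $\lambda$, and consider the distance from a point of $\Pi_1$ to the shadow of a germ realizing $\by$. There are three cases.
\begin{itemize}
\item If $|\bx-\bx_0|>\rho_1$, the distance is at most $1$, and $|\by-\by_\lambda|\ge\rho_1/2$.
\item If $|\bx-\bx_0|\le\rho_1$ and $|\eta-\eta_0|>\frac14$, it is $O(\lambda)$, and $|\by-\by_\lambda|\ge\lambda/5$.
\item Otherwise it is $0$.
\end{itemize}
So (F2) holds with $\rho'=r\lambda/2$ and with a constant $\Gamma'$ \emph{independent of $\lambda$}.

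Let $\nu'$ be the average of the images of $\nu$ under the two maps $\zeta\mapsto(\zeta,\ell^0(\zeta)\pm r)$. For $(q,q_1)\ne0$,
\[
 |\beta(q+q_1\nabla\ell^0)|<\eps\int|q\cdot(\zeta-\xi_0)+q_1(\eta-\eta_0)|\,d\nu' .
\]
This follows from (F3) and Jensen's inequality if $q+q_1\nabla\ell^0\ne0$, and it is clear otherwise. The new coefficient $\beta'$ equals $(\beta,\lambda\beta\nabla\ell^0)+o(\lambda)$. Hence
\[
 \beta'(q,q_1/\lambda)=\beta(q+q_1\nabla\ell^0)+o(1)|(q,q_1)| .
\]
Translating $\nu'$ by $o(1)$ and scaling its last coordinate therefore gives (F3).

For (F4), take a germ realizing $\by_\lambda$ and its two pushed germs. Let $v_n^\pm$ and $\omega_n^\pm$ be the functions attached to the latter, regarded as germs realizing $\bx_\pm$. For $z\in B_1$ let $y_\pm$ attain the minimum defining $\omega_n^\pm(z)$. By \eqref{eq:depth} and \eqref{eq:push}, as $n\to\infty$,
\[
 f_n(y_\pm)=\ell_\pm(Ry_\pm)+o(1),\qquad v_n(z,y_\pm)\ge v_n^\pm(z,y_\pm)-o(1).
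\]
The point $y=\alpha_+y_++\alpha_-y_-$ thus satisfies
\[
 f_n(y)-\eta_\lambda=\sum_\pm\alpha_\pm\nabla\ell_\pm\cdot(Ry_\pm-\xi_\lambda)+o(1).
\]
Testing the new function $\omega_n^\theta(z)$ with $y$ gives
\[
 \omega_n^\theta\le\bigl(1+O(\lambda^2)\bigr)\bigl(\alpha_+\omega_n^++\alpha_-\omega_n^-\bigr)+o(1)\quad\text{on }B_1 .
\]
By \eqref{eq:oldgap}, the gap of $\by_\lambda$ is $o(\lambda^2)$. For small $\lambda$ this is less than $\kappa(\Gamma')\rho'^2$.
\end{proof}

\section{The variational principle and norm attainment}

A \emph{stage} is a constant frame on some $(\cN,R)$, together with an open neighbourhood $V$ of its centre. To a stage we attach the weak$^*$ closure $Z$ of
\[
 \{y\in K:\ Ry\in V,\text{ and }(u,y)\text{ maximizes }W_F\text{ for some }u\text{ and some }F\in\cN\}.
\]
This set is nonempty by Proposition~\ref{prop:main}.

\begin{lemma}\label{lem:stage}
Given a stage and a weak$^*$ null sequence $(f^j)$, there is a stage with $\overline{\cN'}\subset\cN$ and $Z'\subset Z$ such that $(f^j)$ detects no point of $Z'$. The diameter of $\cN'$ can be made arbitrarily small.
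\end{lemma}

\begin{proof}
In each case the last step is Lemma~\ref{lem:local}, which lets us choose $\cN'$ as small as required. Let $\mathcal S$ be as in Section~5.

Suppose first that $\mathcal S=\emptyset$. Take states as in Proposition~\ref{prop:main}, and turn a subsequence of them into a germ by Lemma~\ref{lem:germs}(b). There is an open ball $V'\subset V$ about $\xi_0$ such that, for all large $n$, no $f^j$ takes a value in $\cO$ on
\[
 Z_n=\{y\in K:\ w_n(0,y)>-1,\ Ry\in V'\}.
\]
Otherwise Lemma~\ref{lem:germs}(c) would produce a member of $\mathcal S$. The set $Z_n$ is nonempty, convex and relatively open in $K$. So it contains a point $x\in K_0$, and $f^j(x)\to0$. By connectedness, $|f^j|<\frac1{10}$ on $Z_n$ for all large $j$.

Choose neighbourhoods $\cN_n'$ of the perturbations of our states so small that every maximizer $(u,y)$ of every $W_F$ with $F\in\cN_n'$ has $w_n(0,y)>-1$. Localizing gives a stage with $Z'\subset\overline{Z_n}$, as required.

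Suppose next that the fibre of some $\Sigma\in\mathcal S$ has an endpoint in $\cO$. Since $\xi_0$ is interior to the projection of $\Sigma$, there is an affine $\ell$ whose graph supports $\Sigma$ and which has $\ell(\xi_0)\in\cO$. Apply Lemma~\ref{lem:push} and then Lemma~\ref{lem:restrict}. We get sets $\cN_n\subset\cN$ such that $f_n(y)-\ell(Ry)\to0$, uniformly over the maximizers of the functions $W_F$ with $F\in\cN_n$.

Every germ of $(\cN_n,R)$ is a germ of $(\cN,R)$, and $\bx_0$ is still realized. So the old data define a frame on $(\cN_n,R)$. Localize it, with $n$ large and a small ball $V'\subset V$ about $\xi_0$. Then $\dist(f_n(y),\cO)\le\frac1{40}$ on $Z'$, so no point of $Z'$ is detected.

In the remaining case, apply Proposition~\ref{prop:split} with a small $\lambda$, localize, and take $V'=V\times(\lambda/4,3\lambda/4)$. Then $\frac14\le f_n\le\frac34$ on $Z'$.
\end{proof}

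\begin{theorem}\label{thm:VP}
Let $X$ have binary tails, and let $K_0\subset X$ be nonempty, bounded, closed and convex. Let $T\in\Lop(X,\R^k)$, and let $\phi$ satisfy \eqref{eq:phi}. For every $\delta>0$ there are $U\in\Lop(X,\R^k)$, $f\in X^*$ and $b\in\R^k$, all of norm less than $\delta$, such that
\[
 (u,x)\longmapsto u\cdot(Tx+Ux+b)+f(x)-\phi(u)
\]
attains its maximum on $\R^k\times K_0$.
\end{theorem}

\begin{proof}
After scaling the norm, we may assume that $K_0$ lies in the unit ball. Enumerate the sequences which witness that $X$ has binary tails. Start from Lemma~\ref{lem:first} and apply Lemma~\ref{lem:stage} to these sequences in turn. We get stages with $\overline{\cN^{m+1}}\subset\cN^m$, $\operatorname{diam}\cN^m\to0$ and $Z^{m+1}\subset Z^m$, such that the $m$th sequence detects no point of $Z^m$.

Choose $F_m\in\cN^m$ and a maximizer $(u_m,y_m)$ of $W_{F_m}$ with $y_m\in Z^m$. The $F_m$ converge to some $F\in\cN^0$, and the $u_m$ are bounded by \eqref{eq:phi}. A cluster point $(u,y)$ of $(u_m,y_m)$ maximizes $W_F$ and has $y\in\bigcap_mZ^m$. None of our sequences detects $y$. Hence $y\in X\cap K=K_0$.
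\end{proof}

\begin{theorem}\label{thm:NA}
Let $X$ have binary tails. For every equivalent norm on $X$ and every finite-dimensional normed space $Y$, the set $\NA(X,Y)$ is dense in $\Lop(X,Y)$.
\end{theorem}

\begin{proof}
Let $K_0$ be the unit ball of the given norm, identify $Y$ with $\R^k$, and let $T\ne0$. For small $\delta>0$, let $\phi$ be the Legendre transform of $w\mapsto\|w\|+\frac\delta2|w|^2$. It satisfies \eqref{eq:phi}. Apply Theorem~\ref{thm:VP}, put $T_0=T+U$, and take the supremum over $u$. We find a point $x_0\in K_0$ maximizing
\[
 \|T_0x+b\|+\tfrac\delta2|T_0x+b|^2+f(x).
\]
The quadratic term lies above its tangent at $x_0$. So $x_0$ also maximizes $\|T_0x+b\|+f_1(x)$, for some $f_1\in X^*$ with $\|f_1\|=O(\delta)$.

Choose $y^*\in Y^*$ of norm one which norms $T_0x_0+b$. The functional $y^*\circ T_0+f_1$ attains its maximum on $K_0$ at $x_0$, and this maximum is at least $\|T\|-O(\delta)>0$. Normalizing it, we get $x^*$ with $\|x^*\|=x^*(x_0)=1$. Put
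\[
 T_1x=T_0x+x^*(x)b,\qquad f_2=f_1+\|b\|x^* .
\]
For $x\in K_0$ we have $\|T_1x\|\le\|T_0x+b\|+\|b\|(1-x^*(x))$. Therefore
\[
 \|T_1x\|+f_2(x)\le\|T_0x+b\|+f_1(x)+\|b\| ,
\]
with equality at $x_0$. So $x_0$ maximizes the left side. By the symmetry of $K_0$, it maximizes $\|T_1x\|+|f_2(x)|$, and $f_2(x_0)\ge0$. For small $\delta$ we have $T_1x_0\ne0$. The operator
\[
 T_2x=T_1x+f_2(x)\frac{T_1x_0}{\|T_1x_0\|}
\]
then attains its norm at $x_0$, and $\|T_2-T\|=O(\delta)$.
\end{proof}

The results stated in the introduction follow.

\begin{corollary}\label{cor:JT}
Let $X$ be $JT_*$ or $B_\infty$, with any equivalent norm, and let $Y$ be any Banach space. Then the norm-attaining operators of finite rank are dense in $\K(X,Y)$.
\end{corollary}

\begin{proof}
The dual $X^*$ has a basis, so the operators of finite rank are dense in $\K(X,Y)$. By Proposition~\ref{prop:JT}, Theorem~\ref{thm:NA} applies to each of them, regarded as a map onto its range.
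\end{proof}

\begin{corollary}
Property $A^k$ in every equivalent norm does not imply the Radon--Nikod\'ym property, even for spaces with separable dual. It does not imply the point of continuity property either.
\end{corollary}

\begin{proof}
Both spaces in Corollary~\ref{cor:JT} have separable dual. The first fails the RNP \cite{LS}, and the second fails the point of continuity property \cite{GM}.
\end{proof}

\begin{remark}
Compactness cannot be dropped from Corollary~\ref{cor:JT}, even if approximants of infinite rank are allowed: by the theorem of Bourgain and Huff, both spaces have equivalent norms without property A. On the other hand, binary tails pass to closed subspaces. So Theorem~\ref{thm:NA} applies to every closed subspace of either space, with or without the approximation property.
\end{remark}

\begin{remark}
We do not claim that binary tails are necessary for the conclusion of Theorem~\ref{thm:NA}, and the proof is restricted to real scalars. Since each stage controls only finitely many functionals, the method does not decide whether $L_1[0,1]$ has property $A^k$ in every equivalent norm.
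\end{remark}

\end{document}
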